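# Random hydrophilic-hydrophobic copolymers: quenched disorder rounds the first-order collapse

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the random hydrophilic-hydrophobic chain of Garel, Leibler and Orland, with Gaussian disorder, in the limit where mean-field theory becomes exact. We prove a variational formula for its quenched free energy, without replicas or trial wave-functions. The predicted first-order collapse is confirmed for the annealed chain, but the quenched chain behaves differently. In dimension $d\ge4$, its collapse is always continuous. In $d=3$, no globule with a finite surface tension can coexist with the coil. Such a globule is preempted by micelles whose cores collect the most hydrophobic stretches of the sequence. For $d\geq3$ we also bound the end of the $\theta$ line, and we find the exact limit of stability of the uniform globule, where the transition is again continuous.

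**Résumé**

Nous établissons une formule variationnelle pour l'énergie libre de la chaîne aléatoire hydrophile-hydrophobe, dans la limite où le champ moyen devient exact. Pour un désordre gelé, l'effondrement est toujours continu si $d\ge4$. Pour $d=3$, aucun globule de tension de surface finie ne peut coexister avec la pelote. Nous déterminons aussi la limite de stabilité du globule uniforme.

## I. Introduction

A chain whose monomers have random affinities for water is one of the simplest models of hydrophobic collapse in proteins. Garel, Leibler and Orland $^{(1)}$ predicted a $\theta$ transition for strongly hydrophobic chains and a first-order collapse otherwise, for both annealed and quenched sequences. A later review $^{(2)}$ adds a first-order transition between two compact phases. The problem has also been treated by Gaussian variational methods $^{(3)}$. Trovato, van Mourik and Maritan $^{(4)}$ showed that the replica solution of ref. (1) amounts to Morita's constrained annealing $^{(5)}$, and found coil-globule coexistence in such approximations on the square lattice. None of these treatments controls the order of the quenched transition.

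Here we let the number of monomers per interaction cell tend to infinity. This is the regime of the Lifshitz theory of globules $^{(6)}$, and the one which justifies the saddle point of ref. (1). We make no approximation on the disorder. We prove that the quenched collapse is continuous for $d\ge4$, and that for $d=3$ it cannot be a first-order transition with a finite surface tension.

Our starting point is the rare-stretch strategy of Bodineau and Giacomin $^{(7)}$, with which Giacomin and Toninelli $^{(8)}$ proved that disorder smooths depinning transitions. In those problems the favourable region is given from outside. Here the chain must build it: many stretches share one core, and the loops between them repel each other. In three dimensions this repulsion defeats the rare-stretch argument. We use instead an estimate of Imry-Ma type $^{(9)}$, with a corona stretched as in a star polymer $^{(10)}$.

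Related physical ideas appear in the work of Grosberg and Shakhnovich $^{(11)}$ on frozen heteropolymer globules. Semenov $^{(12)}$ argued that random copolymer melts order through micelles, and that a predicted macroscopic phase separation in such melts is an artifact. A variational formula for a copolymer at a fixed interface was obtained in ref. (13).

Section II defines the model and derives its mean-field limit. Section III treats the annealed case and section IV the quenched case.

## II. The model

The chain is a walk $r_0=0,r_1,\dots,r_N$ on $\mathbb Z^d$, with steps uniform in $\{-1,0,1\}^d$. We regularize the contact interaction of ref. (1) as $\delta_{r,r'}/M$, so that the local concentration is $\rho_N(x)=M^{-1}\#\{i\ge1:r_i=x\}$. The hydrophilicities are $\lambda_i=\lambda_0-\lambda\omega_i$, with independent standard Gaussian $\omega_i$. The partition function is

$$Z=3^{-dN}\sum_{\rm paths}\exp\sum_{i=1}^N\big[g\,\omega_i\,\rho_N(r_i)-\psi(\rho_N(r_i))\big],\tag{1}$$

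$$\psi(\rho)=\frac v2\rho+\frac{w_3}6\rho^2+\frac{w_4}{24}\rho^3,\qquad v=v_0+2\beta\lambda_0,\qquad g=\beta\lambda,\tag{2}$$

with $v_0,w_3,w_4>0$. Let $F_M^+$ and $F_M^-$ be the upper and lower limits of $N^{-1}\overline{\log Z}$ as $N\to\infty$. They measure the free energy gained per monomer, in units of $kT$, over an ideal coil. The mean-field limit is $M\to\infty$.

We write $B_R=\{-R,\dots,R\}^d$, and $c,C$ for positive constants. The $t$-step kernel $p_t$ of the free walk obeys the standard estimates $^{(14)}$

$$p_t(y)\le Ct^{-d/2},\qquad p_t(0)\ge ct^{-d/2},\qquad \sum_tp_t(y)\le C(1+|y|)^{2-d}\quad(d\ge3),\tag{3a}$$

$$-\log p_t(y)\le C\big(|y|^2/t+\log(1+t)\big)\qquad(y\in B_t).\tag{3b}$$

### a) *Trial states*

A *strand* of length $\ell$ is a joint law of a sequence $\omega_1,\dots,\omega_\ell$ and a path $r_0,\dots,r_\ell$, with two properties:

i) the $\omega_i$ are independent standard Gaussians, independent of $r_0$;

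ii) $r_0$ and $r_\ell$ have the same law, with finite support.

Its entropy loss is $h=\ell d\log3-H({\rm path}\,|\,\omega,r_0)$, where $H$ is the Shannon entropy. This is the mean relative entropy of the path with respect to the free walk. Conditioning on auxiliary variables can only increase $h$, so we may do so in upper bounds. Any step costs at most $d\log3$. A *bridge*, that is, a free walk of $t$ steps conditioned on its displacement $y$, costs $-\log p_t(y)$.

A *state* is a finite family of strands with weights $k_\alpha>0$. It describes a structure made of $Mk_\alpha$ strands of type $\alpha$. We set

$$\rho(x)=\sum_\alpha k_\alpha\Big\langle\sum_{i\geq1}1_{r_i=x}\Big\rangle_\alpha,\qquad m(x)=\sum_\alpha k_\alpha\Big\langle\sum_{i\geq1}\omega_i1_{r_i=x}\Big\rangle_\alpha,\qquad I=\sum_\alpha k_\alpha h_\alpha,$$

$$n=\sum_x\rho,\qquad \Delta=\frac1n\sum_x\rho^2,\qquad W=\sum_x\big[g\rho m-\rho\,\psi(\rho)\big]-I.\tag{4}$$

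The order parameter $\Delta$ is the mean concentration seen by a monomer. Property i) gives $\sum_xm=0$. A state is *in* $B_R$ if all its paths are. We define

$$F(v,g)=\sup_{\rm states}W/n.\tag{5}$$

**Lemma 1.** *Every state satisfies $\sum m^2/\rho\le2I\le2nd\log3$. Hence, for every real $b$,*

$$W\le\sum_x\rho\Big[\frac{g^2}2(\rho-b)^2-\psi(\rho)\Big].\tag{6}$$

*Proof.* For a free walk independent of $\omega$, and any function $f$, the exponential of $\sum_i[\omega_if(r_i)-f(r_i)^2/2]$ has mean one. The entropy inequality therefore gives $\sum(fm-f^2\rho/2)\le I$. Take $f=m/\rho$ for the first claim. Take $f=g(\rho-b)$ and use $\sum m=0$ for (6). ∎

Equation (6) is Morita's bound. It shows that $F$ is finite. As a supremum of affine functions, $F$ is convex and continuous in $(v,g,w_3)$, for all real values of these parameters.

**Lemma 2.** *Given a state in $B_R$, there is for each large $L$ a single strand in $B_R$, of length $L$ and weight $n/L$, with $r_0=r_L=0$. As $L\to\infty$, its fields tend to $\rho$ and $m$, and its weighted entropy loss is at most $I+o(1)$.*

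We call this strand the *loop* of the state.

*Proof.* For each $\alpha$ in turn, draw a starting point from its law and walk there. Then run $Lk_\alpha/n-O(1)$ copies of the strand in succession, each driven by its own part of the sequence. By i) and ii), each copy has the correct law. Finally return to the origin and wait. The $O(1)$ extra steps carry weight $n/L$. ∎

### b) *The mean-field limit*

**Theorem 1.** *For $w_4>0$ and any real $v,g,w_3$, both $F_M^+$ and $F_M^-$ tend to $F$ as $M\to\infty$.*

*Proof of the lower bound.* By Lemma 2 it suffices to consider one loop, of length $L$ and weight $k$. Let the chain perform $\lfloor kM\rfloor$ independent copies of it, move $2L+1$ steps along an axis, and repeat. Different clusters occupy disjoint boxes.

We use this law in the Gibbs variational inequality. By the law of large numbers, the concentration in a cluster tends to $\rho$, and $M^{-1}\sum\omega_i1_{r_i=x}$ tends to $m$. Each cluster thus has $M(n+o(1))$ monomers and contributes at least $M(W-o(1))$ to $\overline{\log Z}$.

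*Proof of the upper bound.* Fix $\eta,t\in(0,1)$, and take $M$ so large that $\varepsilon=1/(\eta M)\le1$. Sort the paths into classes according to $r_1$, $r_N$ and the dense profile $\hat\rho=\rho_N1_{\rho_N>\eta}$.

There are $j\le\varepsilon N$ dense sites. List them in order of first visit, and record their successive displacements and their occupation numbers. These are $(d+1)j$ integers whose absolute values sum to at most $(d+1)N$. Since $\sum_{l\in\mathbb Z}e^{-\varepsilon|l|}\le3/\varepsilon$, there are at most $e^{(d+1)\varepsilon N}(3/\varepsilon)^{(d+1)j}$ such lists. For large $N$ there are thus at most $e^{\gamma_MN}$ classes, where $\gamma_M\to0$.

Let $Z_{\mathcal C}$ be (1) restricted to a class $\mathcal C$, with $\hat\rho$ in place of $\rho_N$. This replacement changes the exponent by at most $C\eta\sum(1+|\omega_i|)$. The gradient of $\log Z_{\mathcal C}$ with respect to $\omega$ has squared norm at most $g^2M\sum\hat\rho^3$. Jensen's inequality, the bound $(\sum Z_{\mathcal C})^t\le\sum Z_{\mathcal C}^t$ and Gaussian concentration $^{(15)}$ give

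$$\overline{\log Z}\le\Big(C\eta+\frac{\gamma_M}t\Big)N+\max_{\mathcal C}\Big[\overline{\log Z_{\mathcal C}}+\frac t2g^2M\sum\hat\rho^3\Big].\tag{7}$$

From the maximizing class we build a closed strand of length $2N$ and weight $1/(2M)$. Its first $N$ monomers occupy $r_1,\dots,r_N$, drawn from the Gibbs measure of $Z_{\mathcal C}$. Its last $N$ monomers follow an independent copy backwards. Each half begins with a zero step.

This state has $n=N/M$. Its concentration equals $\hat\rho$ on dense sites and is at most $\eta$ elsewhere. Hence $MW\ge\overline{\log Z_{\mathcal C}}-C\eta N$. The last term of (7) is absorbed by changing $w_3$ into $w_3-3tg^2$. Thus $\limsup_MF_M^+\le F|_{w_3-3tg^2}+C\eta$, and we let $\eta,t\to0$. ∎

### c) *Blind states and periodic states*

Any finitely supported profile $\rho$ is realized by a strand of length one which ignores the sequence. Start from $\rho/n$, propose a free step $x\to y$, and accept it with probability $\min(1,\rho(y)/\rho(x))$. This *blind state* has $m=0$. Bounding relative entropy by $\chi^2$ gives

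$$I\le\sum_x\sum_{y\in x+B_1}\frac{(\rho(x)-\rho(y))_+^2}{\rho(x)}.\tag{8}$$

For a uniform profile on $B_R$ this is $O(R^{d-1})$. Therefore

$$F\ge-\min_{\rho\geq0}\psi(\rho)\ge0.\tag{9}$$

States can also be defined on a torus of odd side $D\ge3$. We call such a periodic state *symmetric* if $\rho$ and $m$ are even in each coordinate.

**Lemma 3.** *Let $2R+1$ be a multiple of $D$. A symmetric periodic state yields a state in $B_R$ with the same $\Delta$, whose $W/n$ is lower by at most $dD/R$.*

*Proof.* Repeat the state periodically on the torus of side $2(2R+1)$. Fold this torus onto $B_R$ by identifying each coordinate $x$ with $2R+1-x$, and divide the weights by $2^d$. By symmetry, $\rho$ and $m$ are unchanged.

Folding cannot increase a relative entropy, and it maps the free walk to a reflected walk. A reflected step is more likely than a free one by at most a factor $2$ for each coordinate ending on a face of $B_R$. Each of the $2d$ faces carries at most a fraction $D/(2R+1)$ of the mass. ∎

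## III. The annealed case

Averaging (1) gives a homopolymer with $w_3$ replaced by $w_3'=w_3-3g^2$. Theorem 1 at $g=0$, together with (6) and (9), yields

$$F_{\rm ann}=\max_{\rho\ge0}\Big[\frac{g^2}2\rho^2-\psi(\rho)\Big].\tag{10}$$

The chain collapses at

$$v_a=\frac{(3g^2-w_3)_+^2}{3w_4}.\tag{11}$$

For $w_3'\ge0$ the transition is continuous. For $w_3'<0$ the concentration jumps from $0$ to $2|w_3'|/w_4$. This is the annealed diagram of ref. (1), without the numerical factor due to the Gaussian ansatz.

## IV. The quenched case

From now on $d\ge3$ and $g>0$. The function $F$ is convex and nonincreasing in $v$, and it lies between (9) and (10). The swollen region $F=0$ is therefore of the form $v\ge v_c(g)$, where $v_c$ is convex and $0\le v_c\le v_a$.

In this region *every* state has $W\le0$. We shall turn an arbitrary globule into a micelle with a larger $W$. This forces the original globule to be distinctly unfavourable.

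### a) *Selecting a stretch*

Take $J$ consecutive blocks of $L$ monomers, and let $\zeta_j=L^{-1/2}\sum_{i\in{\rm block}\,j}\omega_i$. Select the block $j_*$ with the largest $\zeta_j$. The mean of $\zeta_{j_*}$ is $z_J\sim\sqrt{2\log J}$.

Draw a new standard Gaussian $\zeta$, and set on the selected block

$$\omega_i'=\omega_i-(\zeta_{j_*}-\zeta)/\sqrt L.$$

The deviations of a Gaussian block from its average are independent of that average. Hence $\omega'$ is a standard Gaussian block, independent of all the $\zeta_j$ and of the other blocks.

The selected block forms the *core*: it follows a prescribed path law, driven by $\omega'$. Suppose that this law, with weight $k=n/L$, has fields $\rho$ and $m$. In terms of the true sequence $\omega$, the core has concentration $\rho$ and hydrophobicity field

$$m+\frac{z_J}{\sqrt L}\rho-e,\qquad e(x)=\frac k{\sqrt L}\Big\langle\zeta\sum_i1_{r_i=x}\Big\rangle.\tag{12}$$

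By the Cauchy-Schwarz inequality, for any function $f$,

$$\Big|\sum fe\Big|\le\Big(\frac nL\sum f^2\rho\Big)^{1/2}.\tag{13}$$

All other monomers form the *corona*, with fields $\rho_c$ and $m_c$. They will follow bridges which depend on the sequence only through $j_*$ and $\omega'$. Given these, a monomer of a rejected block has mean $-z_J/((J-1)\sqrt L)$, and a monomer outside the blocks has mean zero. Thus

$$|m_c|\le\frac{z_J}{(J-1)\sqrt L}\,\rho_c.\tag{14}$$

### b) *Rounding by rare stretches*

**Theorem 2.** *Suppose $F(v,g)=0$, and either $d\ge4$, or $d=3$ and $v=0$. Then for every $\epsilon>0$,*

$$F(v-\epsilon,g)\le\frac{d\,\epsilon^2}{16g^2}.\tag{15}$$

*Proof.* Fix a state in some $B_R$, a number $\delta>0$ and an integer $q$. Let $L\to\infty$ with $J=\lceil e^{\delta^2L/2}\rceil$, so that $z_J/\sqrt L\to\delta$.

Form a strand of weight $n/(qL)$ from $q$ groups of $J$ blocks, separated and flanked by $q+1$ spacers of $JL$ monomers. In each group the selected block performs the loop of Lemma 2. The $q+1$ remaining pieces are bridges from the origin to the origin, with lengths $s\in[JL,3JL]$.

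By (3a), each bridge costs at most $\frac d2\log s+C$. The total entropy loss is therefore at most

$$I+(1+1/q)\,nd\delta^2/4+o(1).$$

The mean occupation of a bridge is

$$G_s(x)=\sum_{t=1}^s\frac{p_t(x)p_{s-t}(x)}{p_s(0)}.\tag{16}$$

In each term one of the two times is at least $s/2$, so (3a) gives $G_s(x)\le C(1+|x|)^{2-d}$. Also $G_s$ vanishes outside $B_s$, and $\log s=O(L)$. Since the weight is $O(1/L)$,

$$\sup\rho_c=O(L^{-1}),\qquad\sum\rho_c^3=O(L^{-2}),\qquad\sum\rho_c^2=O(L^{-1})\ \text{ if }d\ge4.$$

The corona has mass at most $3nJ$, so (14) gives $\sum|m_c|=O(1)$. Under either hypothesis, the sites outside $B_R$ therefore contribute $o(1)$ to the sum in (4). Inside $B_R$, by (12)–(14), the fields tend to $\rho$ and $m+\delta\rho$.

The new state has $W\le0$, whence

$$W+g\delta\sum\rho^2\le(1+1/q)\,nd\delta^2/4.$$

The left side is the value of $W$ for the original state at $v-2g\delta$. Let $q\to\infty$, set $\epsilon=2g\delta$, and take the supremum over states. ∎

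Inserting (9) in (15), with $\epsilon=4g^2\rho/d$, gives a necessary condition for the coil to be stable. Under the hypotheses of the theorem,

$$\psi(\rho)\ge g^2\rho^2/d\quad\text{for all }\rho\geq0.\tag{17}$$

### c) *Three dimensions*

For $d=3$ and $v>0$, exponentially long loops repel too strongly. We take $J$ to be a small power of $L$, and we stretch the corona.

**Theorem 3.** *Let $d=3$ and $F(v,g)=0$. There are constants $c,C$ such that every state in $B_R$ with $W\ge-n$ and $\Delta^2\log R\ge C$ satisfies*

$$\frac Wn\le-c\,\Delta^2\,\frac{\log R}R.\tag{18}$$

*Proof.* In this proof the constants do not depend on the state or on $R$. From (6) and $W\ge-n$ we get $\sum\rho^4\le Cn$. Hölder's inequality then gives

$$\sum\rho^p\le Cn\quad(1\le p\le4),\qquad n\le CR^3.\tag{19}$$

In particular $\Delta$ is bounded, so the hypothesis allows us to assume that $R$ is large. Let $R^{9/5}\le L\le5R^2$, and put

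$$\xi=R/L,\qquad J=\lfloor\xi^{-1/4}\rfloor,\qquad k=n/L.$$

*The core.* Replace the state by its loop of length $KL$, with $K\to\infty$ at the end. View this loop as a cycle, and choose uniformly a window of $L$ consecutive monomers. With weight $k$, the window has the fields of the loop, and both its endpoints have law $\rho/n$.

The loop is determined by one point and by the steps of $K$ consecutive windows. The chain rule for entropy thus gives

$$H({\rm loop}\,|\,\omega)\le\log|B_R|+K\,H({\rm window}\,|\,\omega',r_0),$$

where $\omega'$ and $r_0$ are the sequence and starting point of the window. Given these, the weighted entropy loss of the window is at most $I+o(1)$. We use the window as the core law of part a).

*The arms.* Set $R_j=4^jR$ and $\tau_j=2\cdot32^jR$. Let $\nu$ be the first index with $\tau_\nu\ge JL$.

Attach an arm to each end of the core. Each arm passes through its own independent points $X_0,\dots,X_\nu$, with $X_j$ uniform in $B_{R_j}$. Stage $0$ is a bridge of duration $\tau_0$ between the core end and $X_0$. Stage $j\geq1$ is a bridge of duration $\tau_j$ between $X_{j-1}$ and $X_j$.

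The full strand has weight $k$, and consists of $J$ blocks between two spacers of $\sum_j\tau_j$ monomers. We accommodate the rejected blocks by lengthening stage $\nu$ of each arm, by at most $JL\le\tau_\nu$. Both ends of the strand are uniform in $B_{R_\nu}$ and independent of $\omega$, so i) and ii) hold.

By (3b), the arms have weighted entropy loss at most

$$Ck\sum_{j\le\nu}\big(R\,2^{-j}+\log\tau_j\big)\le CkR=C\xi n.\tag{20}$$

*The corona concentration.* Consider stage $j$, and let $\pi$ be the law of its inner end. Given that end, each displacement has probability at most $1/|B_{R_j}|$, and all displacements lie in $B_{2R_j}$. Bridges are translation covariant. The law of each monomer of the stage is therefore bounded by $\pi*\chi$, for some kernel $\chi\geq0$ of mass at most $|B_{2R_j}|/|B_{R_j}|\le8$.

Let $\sigma_j$ be the concentration due to stage $j$. For $j=0$ we have $\pi=\rho/n$, and for $j\geq 1$ the law $\pi$ is uniform. Young's inequality and (19) give

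$$\|\sigma_0\|_p\le C\xi\|\rho\|_p,\qquad\|\sigma_j\|_\infty\le\frac{Ck\tau_j}{R_j^3}\le C\xi2^{-j},\qquad\|\sigma_j\|_1\le C\xi n\,32^j\quad(j\ge1).$$

It follows that $\|\sigma_j\|_2^2\le C\xi^2n\,16^j$. Moreover $32^\nu\le CJ/\xi\le C\xi^{-5/4}$, so that $16^\nu\le C/\xi$. The sum $\sigma=\sum_{j\ge1}\sigma_j$ thus obeys

$$\|\sigma\|_\infty\le C\xi,\qquad\|\sigma\|_2^2\le C\xi n.$$

For $\rho_c=\sigma_0+\sigma$, Hölder's inequality and (19) now give

$$\sum\big[(\rho+\rho^3)\rho_c+\rho_c^2+\rho_c^4\big]\le C\xi n,\qquad\sum\rho\rho_c^2\le C\xi^2n.\tag{21}$$

*The balance.* By (21), the corona changes $\sum\rho\psi(\rho)$ by at most $C\xi n$. The disorder term of the micelle is $g$ times

$$\sum(\rho+\rho_c)\Big(m+\frac{z_J}{\sqrt L}\rho-e+m_c\Big).$$

It contains three error terms:

- By Lemma 1 and (21), $|\sum\rho_cm|\le(\sum\rho\rho_c^2)^{1/2}(\sum m^2/\rho)^{1/2}\le C\xi n$.
- By (13), $|\sum(\rho+\rho_c)e|\le Cn/\sqrt L$.
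- By (14), $|m_c|\le\rho_c$, so $|\sum(\rho+\rho_c)m_c|\le C\xi n$.

The term $z_J\sum\rho_c\rho/\sqrt L$ is nonnegative and may be dropped. The micelle has $W\le0$. Together with (20), this shows that the original state satisfies

$$\frac Wn\le-\frac{g\Delta z_J-C_0}{\sqrt L}+C_0\frac RL\tag{22}$$

for a constant $C_0$.

Since $J\ge R^{1/5}/2$, we have $z_J\ge c_0\sqrt{\log R}$. Put $a=\frac12c_0g\Delta\sqrt{\log R}$. If the constant in the hypothesis is large, then $a\ge C_0$. Choose $L=\lceil(2C_0R/a)^2\rceil$, which lies in the allowed range. The right side of (22) is then at most $-a/(2\sqrt L)\le-a^2/(8C_0R)$. ∎

If a dense phase with a finite surface tension coexisted with the coil, its droplets of radius $R$ would have $\Delta\ge\Delta_0>0$ and $W/n\ge-\Sigma/R$, for some constant $\Sigma$. For large $R$ this contradicts (18).

**Corollary.** *Let $d=3$.*

*i) Fix $\Delta_0>0$ and $v\geq v_c$. Among states with $\Delta\ge\Delta_0$ which lie in a given box, or which are symmetric with a given period, the supremum of $W/n$ is strictly negative.*

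*ii) Let $F^{(R)}$ be the supremum (5) over states in $B_R$. Suppose that the surface tension is bounded, in the sense that $F-F^{(R)}\le\Sigma/R$ for all large $R$ and all $v$ just below $v_c$. Then the collapse is continuous:*

$$F(v_c-\epsilon,g)\le\frac{C\epsilon}{\sqrt{\log(1/\epsilon)}}.\tag{23}$$

*Proof.* i) A state in a box also lies in any larger box, so (18) applies. In the periodic case, use Lemma 3 with $R$ so large that $c\Delta_0^2\log R>3D$.

ii) Take $R=\lceil\epsilon^{-1}\sqrt{\log(1/\epsilon)}\rceil$. Choose a state in $B_R$ which is within $2\Sigma/R$ of the supremum at $v_c-\epsilon$. Its $\Delta$ is bounded, by (6). With $W$ evaluated at $v_c$, we have $-n\le W\le0$ for small $\epsilon$, and

$$F(v_c-\epsilon,g)\le\frac{2\Sigma}R+\frac{\epsilon\Delta}2+\frac Wn.$$

If $\Delta^2\log R<C$, this gives (23). Otherwise (18) bounds the last two terms by $\epsilon^2R/(16c\log R)$, which again gives (23). ∎

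### d) *The uniform globule*

For $v<0$, let $\rho_*>0$ be the minimizer of $\psi$, and define

$$\kappa=\frac{g^2}2-\frac{w_3}6-\frac{w_4\rho_*}{12}.$$

**Theorem 4.** *Let $d\geq3$ and $v<0$. Then $F=-\psi(\rho_*)$ if and only if $\kappa\le0$. For small $\kappa>0$, one has $0<F+\psi(\rho_*)\le C\kappa^2$.*

*Proof.* With $y=\rho-\rho_*$, we have the identity

$$\frac{g^2}2y^2-\psi(\rho)+\psi(\rho_*)=y^2\Big(\kappa-\frac{w_4\rho}{24}\Big).\tag{24}$$

If $\kappa\le0$, then (9) and (6) with $b=\rho_*$ give $F=-\psi(\rho_*)$.

If $\kappa>0$, take $b=\rho_*(1-\kappa/g^2)$ in (6). This gives

$$F+\psi(\rho_*)\le\frac{\kappa^2\rho_*^2}{2g^2}+\max_{\rho\geq0}\rho y\Big(\kappa-\frac{w_4y}{24}\Big).$$

The function to be maximized is positive only for $0<y<24\kappa/w_4$, so the bound is $O(\kappa^2)$.

It remains to beat the uniform globule when $\kappa>0$. We do so with dilute cavities filled by hydrophilic stretches. Choose $\rho_1\in(0,\rho_*)$ at which (24) is positive, and set $\delta=g(\rho_1-\rho_*)<0$. Start from the blind state with concentration $\rho_1$ on $B_R$, and mass $n=\rho_1|B_R|$. Repeat the construction of Theorem 2 with three changes:

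- Select the blocks with the *smallest* $\zeta_j$.
- Work on a torus of odd side $D$, with $D^d/(JL)\to1$.
- Apply a random reflection of the coordinates, so that the state is symmetric.

On the torus, $|p_t(x)-D^{-d}|\le e^{-ct/D^2}$, while $s/D^2\ge c(JL)^{1/3}$. Each bridge therefore costs $\log(JL)+o(1)$. Up to an error smaller than any power of $1/J$, the function (16) is the sum of two functions of the form $\Gamma=\sum_{t_1\le t\le t_2}p_t$, with $t_2\le s$.

At a nonzero wave-vector $u$, the Fourier transforms obey $|\hat\Gamma(u)|\le2/(1-\hat p_1(u))$. For $d\ge3$,

$$D^{-d}\sum_{u\ne0}\frac1{1-\hat p_1(u)}\le C.$$

Fourier inversion and Parseval's identity then bound both $\sup\Gamma$ and the sum of the squared gradients of $\Gamma$ by a constant. Hence $\sup\rho_c=O(L^{-1})$, and the squared gradients of $\rho_c$ sum to $O(L^{-2})$.

Now add the blind state with profile $\rho_*-\rho_c$ outside $B_R$ and zero inside. By (8), it costs at most $CR^{d-1}+o(1)$. The total concentration is exactly $\rho_*$ outside $B_R$. Since $\sum m_{\rm tot}=0$,

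$$W_{\rm tot}+\psi(\rho_*)n_{\rm tot}=\sum_{x\in B_R}\Big[g(\rho_{\rm tot}-\rho_*)m_{\rm tot}-\rho_{\rm tot}\big(\psi(\rho_{\rm tot})-\psi(\rho_*)\big)\Big]-I_{\rm tot}.$$

As $L\to\infty$, the fields in $B_R$ tend to $\rho_1$ and $\delta\rho_1$. The lower limit of the last expression is therefore at least

$$n\Big[\delta^2-\psi(\rho_1)+\psi(\rho_*)-\Big(1+\frac1q\Big)\frac{\delta^2}2\Big]-CR^{d-1}.$$

By the choice of $\rho_1$, this is positive for large $q$ and $R$. Lemma 3, applied with boxes of diverging size, gives $F>-\psi(\rho_*)$. ∎

### e) *The phase diagram*

By convexity, $v_c(g)=0$ on an interval $0\le g\le g_*$, which is the $\theta$ line. Equations (11) and (17) give

$$\frac{w_3}3\le g_*^2\le\frac{d\,w_3}6.\tag{25}$$

In three dimensions, $g_*^2$ thus lies between $w_3/3$ and $w_3/2$. The third term in eq. (22) of ref. (1) changes sign at $g^2\simeq0.95\,w_3$, outside this interval.

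On cooling, $(v,g)$ moves along a straight line from $(v_0,0)$, so it leaves the convex swollen region at most once. There are two cases.

i) *Strongly hydrophobic chains*, $-\lambda_0>v_0\lambda/(2g_*)$.

The chain collapses at $T_0=-2\lambda_0/v_0$. By Theorem 2, the transition is continuous for all $d\ge3$. By Theorem 4, the uniform globule is stable exactly when

$$3g^2\le w_3+w_4\rho_*/2.\tag{26}$$

The transition out of it is continuous too.

ii) *Weakly hydrophobic or hydrophilic chains.*

This is the regime where a first-order collapse was predicted. For $d\ge4$, (11) and (17) give

$$\frac{(6g^2/d-w_3)_+^2}{3w_4}\le v_c\le\frac{(3g^2-w_3)_+^2}{3w_4},$$

so every chain collapses at low temperature. The convex function $v_c$ is locally Lipschitz. By (15), $F$ then vanishes at least quadratically in the distance to the transition temperature. There is neither a latent heat nor a jump of the order parameter.

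For $d=3$, (25) and convexity show that $v_c$ grows at least linearly at large $g$. Weakly hydrophobic and mildly hydrophilic chains therefore do collapse at $v>0$. By Theorem 3, no globule with a finite surface tension is in equilibrium with the coil there.

These conclusions also constrain the model at large finite $M$. The function $F_M^+$ is convex and nonincreasing in $v$, so Theorem 1 gives

$$\limsup_{M\to\infty}\ \sup_{v\ge v_c-\epsilon}|\partial_vF_M^+|\le\frac{F(v_c-2\epsilon,g)}\epsilon.$$

Wherever (15) or (23) holds, any residual jump at the collapse therefore disappears as $M\to\infty$.

## V. Conclusion

In the exact mean-field theory of the random hydrophilic-hydrophobic chain, annealed and quenched sequences have different phase diagrams. The first-order collapse survives for annealed sequences. A quenched chain can sort its own stretches between a dense core and a dilute corona, and this always gains more than a finite surface tension costs. For $d\geq 3$ the same sorting destabilizes the uniform globule, continuously, on the boundary of the region (26).

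The rounding of the collapse is unconditional for $d\ge4$, and on the $\theta$ line for $d=3$. For $d=3$ and $v_c>0$ we have not excluded a discontinuous transition into a phase of infinite surface tension. By (18), the surface tension of its droplets would have to diverge at least as $\log R$. We have not treated binary disorder, or the order of the transition at fixed $M$.
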